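\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mg}{\mathfrak{mg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sampling sets for periodic exponential B-splines]{A characterization of sampling sets with derivatives for periodic exponential B-splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sets of stable sampling with derivatives in the shift-invariant space of a periodic exponential B-spline. Above the critical density, a counting condition is necessary and sufficient. At every density, including the critical one, a set is sampling exactly when it contains a complete interpolating set, and these sets are described by the decay of two quotients of collocation determinants. As consequences we obtain the optimal form of the maximum gap theorem and all Gabor frames over $X\times\Z$ with such a window and separated $X$.
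\end{abstract}

\maketitle

\section{Introduction}

A sampling theorem tells when the functions of a given space are determined in a stable way by countably many of their values. Here the space is
\[
V^p(\varphi)=\Big\{f=\sum_{k\in\Z}c_k\varphi_k : c\in\ell^p(\Z)\Big\},\qquad \varphi_k=\varphi(\cdot-k),\quad 1\le p\le\infty,
\]
where $\varphi$ is a periodic exponential B-spline (PEB-spline) of order $m\ge2$ with support $[0,m]$. Polynomial and exponential B-splines are the main examples.

The data are the numbers $f^{(s)}(x)$, $0\le s\le\mu(x)$, at the points $x$ of a separated set $X\subseteq\R$. We regard $(X,\mu)$ as a multiset, again called $X$, in which $x$ occurs $1+\mu(x)$ times. It is a \emph{sampling set} for $V^p(\varphi)$ if
\[
\sum_{x\in X}\sum_{s=0}^{\mu(x)}|f^{(s)}(x)|^p\asymp\|f\|_p^p,\qquad f\in V^p(\varphi),
\]
with suprema for $p=\infty$. It is a \emph{complete interpolating set} if, in addition, every $\ell^p$-sequence is the data sequence of some $f\in V^p(\varphi)$. Let $n_X(U)$ be the number of points of $X$ in $U$, counted with multiplicity. Every sampling set satisfies \cite{GRS20}
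\[
D^-(X):=\liminf_{R\to\infty}\ \inf_{y\in\R}\frac{n_X([y,y+R])}{R}\ge1 .
\]

For the Gaussian and some related generators, $D^-(X)>1$ is sufficient \cite{GRS18,GRS20}. The complete interpolating sets without derivatives are known for the Gaussian \cite{BBG} and for generators of hyperbolic secant type \cite{BB}, and a sharp Kadets theorem holds for all continuous integrable totally positive functions \cite{DGLST}. None of these generators has compact support. For splines, density alone cannot suffice, because it allows long gaps. Sun and Zhou \cite{SZ} solved the finite-dimensional problem for polynomial splines on a bounded interval by means of counting conditions. On the line, the strongest results known to us are the sufficient conditions of Gr\"ochenig and Shafkulovska \cite{GS}, which extend those of Aldroubi and Gr\"ochenig \cite{AG}. One of them \cite[Thm.~4.2]{GS} requires that every interval of a regular partition of $\R$ carry a solvable interpolation problem, with a uniform margin. The other reads as follows.

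\begin{theorem}[{\cite[Thm.~6.3]{GS}}]\label{thm:GS}
Let $x_j<x_{j+1}$, $j\in\Z$, be the points of $X$. Assume that $\mu\le m-1$ and that the points with $\mu(x)=m-1$ have positive distance from $\Z$. If
\[
\sup_j\frac{x_{j+1}-x_j}{1+\min\{\mu(x_j),\mu(x_{j+1})\}}<1,
\]
then $X$ is a sampling set for $V^p(\varphi)$.
\end{theorem}

Neither condition is necessary, neither implies the other, and both force $D^-(X)>1$.

\medskip
\textbf{Contributions.} We give conditions that are necessary and sufficient. Unless stated otherwise, $X$ is separated and $\mu\le m-2$, so that all sampled derivatives are continuous. The appendix reduces the case $\mu\le m-1$, and finite unions of separated sets, to this setting. The sampling property does not depend on $p$ (Lemma~\ref{lem:loc}).

Above the critical density the answer depends only on the order of $\varphi$.

\begin{theorem}[Density Theorem]\label{thm:density}
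If $X$ is a sampling set for $V^p(\varphi)$, then there is an $\eps\in(0,\frac12]$ such that
\begin{equation}\label{eq:H}
n_X([a+\eps,b-\eps])\ge b-a-m+1\qquad\text{for all integers }a<b.
\end{equation}
Conversely, if \eqref{eq:H} holds and $D^-(X)>1$, then $X$ is a sampling set for $V^p(\varphi)$.
\end{theorem}

To include the critical density we need some notation. A \emph{selection} from $X$ is a nondecreasing sequence $t=(t_j)$ of points of $X$ in which each $x$ occurs at most $1+\mu(x)$ times. It is \emph{admissible}, with \emph{margin} $\eps>0$, if
\[
j+\eps\le t_j\le j+m-\eps\qquad\text{for all }j .
\]
A \emph{cluster} is a maximal set of indices on which $t$ is constant, and a \emph{block} is a finite interval $I=[a,b]$ of indices that is a union of clusters. The block is \emph{saturated} if no datum of $X$ is skipped in it, that is, if $n_X([t_a,t_b])=|I|$. With $d_j=\#\{i<j:t_i=t_j\}$ we set
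\begin{equation}\label{eq:R}
R_\pm(I)=\frac{\det\big(\varphi^{(d_j)}(t_j-k\mp1)\big)_{j,k\in I}}{\det\big(\varphi^{(d_j)}(t_j-k)\big)_{j,k\in I}} .
\end{equation}
For admissible $t$ the numerator is nonnegative and the denominator is positive.

\begin{theorem}[Characterization Theorem]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is a sampling set for $V^p(\varphi)$.
\item[(ii)] Some selection from $X$ is a complete interpolating set for $V^p(\varphi)$.
\item[(iii)] There is an admissible selection $(t_j)_{j\in\Z}$ from $X$ such that $R_+(I)\to0$ and $R_-(I)\to0$ as $|I|\to\infty$, uniformly over all blocks $I$.
\item[(iv)] There is an admissible selection $(t_j)_{j\in\Z}$ from $X$ for which this holds uniformly over all saturated blocks.
\end{enumerate}
Moreover, $X$ is a complete interpolating set if and only if \emph{(iii)} holds for a selection that exhausts the multiset $X$.
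\end{theorem}

If $D^-(X)>1$, then there are no long saturated blocks, and (iv) reduces to \eqref{eq:H}. The implication (i)$\Rightarrow$(ii) is false in the Paley--Wiener space \cite{Seip}. Condition (iii) plays the role of the averaging condition that describes complete interpolating sets for the Gaussian \cite{BBG}. For $m=2$ the quotients \eqref{eq:R} are explicit products. One might hope for an averaging condition in all orders, but we show that none exists for quadratic splines (Proposition~\ref{prop:noavg}).

Finally, we determine the optimal gap condition. List $X$ with repetitions as a nondecreasing sequence $(z_i)_{i\in\Z}$, and define the \emph{$n$-th maximum gap} by
\[
\mg_n(X)=\sup_{i\in\Z}\,(z_{i+n}-z_i),
\]
with the value $\infty$ if $X$ is bounded on one side. Gaps do not change under translations, so any sufficient condition on gaps applies to all translates of $X$ at once. The next result is therefore the best possible of its kind.

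\begin{theorem}[Optimal Gap Theorem]\label{thm:gap}
All translates $X+y$, $y\in\R$, are sampling sets for $V^p(\varphi)$ if and only if
\begin{equation}\label{eq:gap}
\mg_n(X)<n+m-1\ \text{ for all }n\in\N\qquad\text{and}\qquad\mg_n(X)<n\ \text{ for some }n\in\N.
\end{equation}
\end{theorem}

\textbf{Methods.} As in \cite{AG,GS}, we work with collocation matrices and with Beurling's weak limits. The new tool is a quantitative Schoenberg--Whitney theorem (Proposition~\ref{prop:key}). If one adds to a collocation matrix a B-spline and a point well inside its support, then the determinant drops at most by a constant factor, whatever the size of the matrix. The proof uses knot insertion, the device by which de Boor and DeVore \cite{BD} proved total positivity. It follows that $R_\pm$ control the inverses of finite sections. The study of infinite totally positive matrices through their finite sections is classical, see \cite{BJP}.

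To find a complete interpolating subset, we start from a selection with maximal determinant, in the manner of Fekete points, and correct it by exchanging points. Good nodes have been chosen before by alternation arguments \cite{Demko,KW}. In those works the nodes are simple and are not confined to a given discrete set.

\medskip
Sections~\ref{sec:SI} and~\ref{sec:spline} contain the tools from sampling theory and spline theory. In Section~\ref{sec:CIS} we invert collocation matrices. The sufficiency of our conditions is proved in Section~\ref{sec:weak} and their necessity in Section~\ref{sec:max}, which ends with the proofs of the three theorems. Section~\ref{sec:disc} contains comparisons and examples, and Section~\ref{sec:gabor} the application to Gabor frames.

\section{Shift-invariant spaces and sampling}\label{sec:SI}

From now on, the multiplicities in all multisets are at most $m-1$, and $\delta>0$ is a lower bound for the distance between distinct points of $X$. We write $T\subseteq X$ for inclusion of multisets. The multisets $T\oplus x$ and $T\ominus x$ arise from $T$ by adding and removing one copy of $x$. We say that $f$ \emph{vanishes on} $T$ if it has a zero of at least the given multiplicity at each point of $T$. The letter $C$ denotes constants that may change from line to line.

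The functions $\varphi^{(s)}$, $s\le m-2$, are continuous and vanish outside $(0,m)$, and $\|\sum c_k\varphi_k\|_p\asymp\|c\|_p$ by \cite[Lemma~3.7]{GS}. So the upper sampling inequality always holds. The lower one can be localized by the familiar conjugation with exponential weights. For $x\in X$ put $|f|_x=\max_{s\le\mu(x)}|f^{(s)}(x)|$.

\begin{lemma}\label{lem:loc}
If $X$ is a sampling set for one $p$, then it is a sampling set for all $p$. Moreover, there is a constant $C$, and for every $\theta>0$ there is an $L$, such that
\begin{equation}\label{eq:loc}
|c_k|\le C\max_{x\in X,\,|x-k|\le L}|f|_x+\theta\|c\|_\infty
\end{equation}
for all $f=\sum c_l\varphi_l\in V^\infty(\varphi)$ and $k\in\Z$. Both $C$ and $L$ depend on $X$ only through $\delta$ and the lower sampling bound.
\end{lemma}

\begin{proof}
Fix $k$. For $0<\eta\le1$ let $\psi(y)=e^{-\eta|y-k|}$ and $\tilde f=\sum\psi(l)c_l\varphi_l\in V^p(\varphi)$. Then
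\[
|\tilde f^{(s)}(x)-\psi(x)f^{(s)}(x)|\le C\eta\sum_{|l-x|\le m}\psi(l)|c_l| ,\qquad s\le m-2.
\]
The sampling inequality for $\tilde f$ gives $\|\psi c\|_p\le C\|(\psi(x)|f|_x)_{x\in X}\|_p+C\eta\|\psi c\|_p$. For a small fixed $\eta$ we absorb the last term and obtain
\[
|c_k|\le C\sum_{x\in X}e^{-\eta|x-k|}|f|_x .
\]
Schur's test yields the lower sampling inequality for all $p$. Splitting the sum at $|x-k|=L$ yields \eqref{eq:loc}.
\end{proof}

\section{Some spline theory}\label{sec:spline}

\subsection{Chebyshev B-splines}
We recall the facts we need from \cite[Ch.~9]{Sch} and \cite[Sec.~3]{GS}. Let $w_s(x)=e^{\gamma_sx}r_s(x)$, $1\le s\le m$, where $\gamma_s\in\R$ and $r_s\in C^{m-s}(\R)$ is positive and $1$-periodic. The iterated integrals
\[
w_1(x),\quad w_1(x)\int_0^xw_2(x_2)\,dx_2,\quad\dots,\quad w_1(x)\int_0^xw_2(x_2)\cdots\int_0^{x_{m-1}}w_m(x_m)\,dx_m\cdots dx_2
\]
span an $m$-dimensional space $\U\subseteq C^{m-1}(\R)$ that is invariant under integer shifts. Its nonzero elements have at most $m-1$ zeros, counted with multiplicity.

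Given knots $y_l<y_{l+1}$, $l\in\Z$, without accumulation points, a \emph{spline} is a $C^{m-2}$-function that agrees with an element of $\U$ on each knot interval. The B-spline $B_l$ is a spline that is positive on $(y_l,y_{l+m})$ and zero elsewhere. The $m$ B-splines that do not vanish on a given knot interval form a basis of $\U$ there (\emph{local independence}). For $y_l=l$ one can take $B_l=\varphi_l$ with a single function $\varphi$, and this is the PEB-spline.

For a multiset $T=(t_1\le\dots\le t_N)$ and a set of integers $K=\{k_1<\dots<k_N\}$ put
\[
\Delta_B(T;K)=\det\Big(\frac{1}{d_j!}B_{k_l}^{(d_j)}(t_j)\Big)_{1\le j,l\le N}.
\]
Empty determinants equal $1$. For $B_l=\varphi_l$ we write $\Delta(T;K)$. Taking divided differences of rows shows that
\begin{equation}\label{eq:limit}
\Delta_B(T;K)=\lim_{h\searrow0}\ \det\big(B_{k_l}(t_j+jh)\big)_{j,l}\prod_{i<j,\ t_i=t_j}\big((j-i)h\big)^{-1}.
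\end{equation}

\begin{theorem}\label{thm:SW}
\emph{(i) (Total positivity)} $\Delta_B(T;K)\ge0$.

\emph{(ii) (Schoenberg--Whitney)} If $K$ consists of consecutive integers, then $\Delta_B(T;K)>0$ if and only if $B_{k_j}(t_j)>0$ for all $j$.
\end{theorem}

For (i) with distinct points see \cite[Ch.~10]{Kar} or \cite[Sec.~9.6]{Sch}; repeated points follow from \eqref{eq:limit}. Part (ii) is \cite[Thm.~9.33]{Sch}. It is stated there with generalized derivatives, which differ from ordinary ones by a triangular matrix with positive diagonal \cite[Lemma~3.4]{GS}.

Write $x^r$ for the $r$-fold point $x$. For $r\le m-1$ we have
\begin{equation}\label{eq:Wr}
\Delta_B(x^r;S)>0\qquad\text{if }|S|=r\text{ and }B_l(x)>0\text{ for all }l\in S.
\end{equation}
This follows from (ii) by induction on $r$ and Fekete's lemma \cite[Lemma~2.1]{Pin}. That lemma says that all maximal minors of a matrix with $r$ rows are positive, provided that this is true for those with consecutive columns and for all maximal minors of the first $r-1$ rows.

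\subsection{Upper bounds for determinants}
For $T,K$ as above and $\alpha\subseteq\{1,\dots,N\}$ let $\Delta[\alpha]=\Delta((t_j)_{j\in\alpha};\{k_j:j\in\alpha\})$.

\begin{lemma}\label{lem:Kot}
If no cluster meets both $\alpha\setminus\beta$ and $\beta\setminus\alpha$, then
\[
\Delta[\alpha\cup\beta]\,\Delta[\alpha\cap\beta]\le\Delta[\alpha]\,\Delta[\beta].
\]
In particular, if $\{1,\dots,N\}$ is cut into blocks $I_\nu$, then $\Delta(T;K)\le\prod_\nu\Delta[I_\nu]$.
\end{lemma}

\begin{proof}
For the principal minors of a matrix all of whose minors are nonnegative, this is Koteljanskii's inequality \cite[Ch.~6]{FJ}. Apply it to $(\varphi_{k_l}(t_j+jh))_{j,l}$ and let $h\searrow0$. By the hypothesis, the normalizing products in \eqref{eq:limit} are the same on both sides.
\end{proof}

\subsection{A lower bound for determinants}
The following inequality is the basis of all that follows. Its constant does not depend on the size of the matrix.

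\begin{proposition}\label{prop:key}
For $\eps,\delta>0$ there is a constant $C=C(\varphi,\eps,\delta)$ with the following property. Let $K\subseteq\Z$ be finite, $k\in K$, and $x\in[k+\eps,k+m-\eps]$. Let $T$ be a multiset of size $|K|-1$ in which $x$ has multiplicity $r$, $0\le r\le m-2$, and whose other points have distance at least $\delta$ from $x$. Then
\[
\Delta(T;K\setminus\{k\})\le C\,\Delta(T\oplus x;K).
\]
\end{proposition}

\begin{proof}
We may assume that $k=0$. By compactness it suffices to find, for each $x_0\in(0,m)$, a constant that works for all $x$ near $x_0$.

\textbf{Step 1: Knot insertion.} Add to $\Z$ finitely many knots different from $x_0$. Let $B_l$ be the B-splines of the new knot sequence, and put
\[
\Lambda=\{l:x_0\in\operatorname{supp}B_l\},\qquad\Lambda^\circ=\{l:B_l(x_0)>0\}.
\]
We choose the knots so that $\operatorname{supp}B_l\subseteq(x_0-\frac\delta2,x_0+\frac\delta2)$ for $l\in\Lambda$.

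Write $\varphi_i=\sum_lP_{li}B_l$. All minors of $P$ are nonnegative. Indeed, insert a single knot. By local independence, each old B-spline is a combination of the one or two new B-splines whose supports it contains. The coefficients are positive, as one sees near the two ends of the support. So a single insertion has a nonnegative bidiagonal matrix. Such a matrix has nonnegative minors, and $P$ is a product of such matrices.

\textbf{Step 2: The coefficient $c_0$.} Let $f=\sum c_i\varphi_i=\sum\tilde c_lB_l$. We claim that
\[
c_0=\sum_la_l\tilde c_l
\]
with numbers $a_l$ that do not depend on $f$ and vanish for $l\notin\Lambda^\circ$. If $x_0\notin\Z$, then $c_0$ is a linear function of the restriction of $f$ to the knot interval around $x_0$. If $x_0\in\Z$, then the values $f(x_0),\dots,f^{(m-2)}(x_0)$ involve exactly the $m-1$ coefficients $c_i$ with $\varphi_i(x_0)>0$. They determine these coefficients by Theorem~\ref{thm:SW}(ii). In both cases the data used depend only on $\tilde c_l$, $l\in\Lambda^\circ$, and the claim follows.

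\textbf{Step 3: Reduction to a local inequality.} Let $x$ be closer to $x_0$ than every knot different from $x_0$. In the matrix of $\Delta(T\oplus x;K)$, replace the row of the $r$-th derivative at $x$ by the row of the functional $f\mapsto c_0$. The determinant becomes $\pm\Delta(T;K\setminus\{0\})$. Let $\Delta_B'(T\oplus x;E)$ arise from $\Delta_B(T\oplus x;E)$ by replacing the same row by $(a_l)_{l\in E}$. The Cauchy--Binet formula gives
\begin{align*}
\Delta(T\oplus x;K)&=\sum_E\Delta_B(T\oplus x;E)\det P_{E,K},\\
\pm\Delta(T;K\setminus\{0\})&=\sum_E\Delta'_B(T\oplus x;E)\det P_{E,K}.
\end{align*}
All factors in the first sum are nonnegative. So it suffices to show $|\Delta_B'|\le C|\Delta_B|$ for each $E$.

In both matrices the $r+1$ rows that belong to $x$ vanish outside the columns $S=E\cap\Lambda$, and all other rows vanish in these columns. Hence both determinants are zero unless $|S|=r+1$. In that case they are the same multiple of
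\[
W_S(x)=\Delta_B(x^{r+1};S)\qquad\text{and}\qquad W'_S(x)=\Delta'_B(x^{r+1};S),
\]
respectively. It remains to prove $|W_S'(x)|\le C|W_S(x)|$ near $x_0$ for each of the finitely many $S\subseteq\Lambda$.

\textbf{Step 4: The local inequality.} If $S\subseteq\Lambda^\circ$, then $W_S(x_0)>0$ by \eqref{eq:Wr}, and continuity suffices.

Otherwise $x_0\in\Z$, and $S$ contains one or both of the two indices $e$ for which $x_0$ is an endpoint of $\operatorname{supp}B_e$. If $B_e(x)=0$ for such an $e\in S$, then both matrices have a zero column, because $a_e=0$. In the remaining case there is only one such $e\in S$, and $B_e(x)>0$. Put $\eta=|x-x_0|$. On the side of $x$, the function $B_e$ has a zero of exact order $m-1$ at $x_0$. Thus $|B_e^{(s)}(x)|\asymp\eta^{m-1-s}$ for small $\eta$. We expand both determinants along the column $e$ and use $a_e=0$ again. This gives
\[
W_S'(x)=O(\eta^{m-r}),\qquad |W_S(x)|=\frac{|B_e^{(r)}(x)|}{r!}\,\Delta_B(x^r;S\setminus\{e\})+O(\eta^{m-r}).
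\]
Since $S\setminus\{e\}\subseteq\Lambda^\circ$, \eqref{eq:Wr} implies $|W_S(x)|\ge C^{-1}\eta^{m-1-r}$ for small $\eta$. This completes the proof.
\end{proof}

\section{Complete interpolation via bounds on collocation determinants}\label{sec:CIS}

In this section $H$ is a finite or infinite interval of integers, and $t=(t_j)_{j\in H}$ is an admissible selection with margin $\eps$. We write $t_I=(t_j)_{j\in I}$ and, for a block $I$,
\[
\Delta_0(I)=\Delta(t_I;I),\qquad\Delta_\pm(I)=\Delta(t_I;I\pm1),\qquad\text{so that}\quad R_\pm(I)=\Delta_\pm(I)/\Delta_0(I).
\]
The collocation matrix $A=(\varphi_k^{(d_j)}(t_j)/d_j!)_{j,k\in H}$ has bounded entries, and $A_{jk}=0$ for $|j-k|\ge m$. Proposition~\ref{prop:key} applies to $x=t_j$ and $k=j$; we refer to this as \emph{adding the pair} $(t_j,j)$. The constants in the next two lemmas depend only on $\varphi,\eps,\delta$.

\begin{lemma}\label{lem:prod}
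\emph{(a)} For every block $I$ we have $\Delta_0(I)\ge C^{-|I|}$ and $R_\pm(I)\le C^{|I|}$.

\emph{(b)} If the block $I'$ follows immediately after the block $I$, then
\[
\Delta_0(I)\Delta_0(I')\le C\Delta_0(I\cup I'),\qquad R_\pm(I\cup I')\le CR_\pm(I)R_\pm(I').
\]
For this constant the margin $\eps$ is needed only at the first $2m$ indices of $I'$.

\emph{(c)} Let $H$ be finite and let $I=[a,b]$ be a block with $a-1,b+1\in H$. Then
\[
R_+(I)\le C\,\frac{\Delta(t\ominus t_{b+1};H\setminus\{a\})}{\Delta_0(H)},\qquad R_-(I)\le C\,\frac{\Delta(t\ominus t_{a-1};H\setminus\{b\})}{\Delta_0(H)}.
\]
\end{lemma}

\begin{proof}
(a) Add the pairs $(t_j,j)$, $j\in I$, to the empty matrix. Also, $\Delta_\pm(I)\le C^{|I|}$, since each row has at most $m$ nonzero entries.

(b) Let $J$ be the shortest initial block of $I'$ with $|J|\ge m$, or $J=I'$ if there is none. Then $|J|\le2m$. The principal submatrix of $A$ with indices $I\cup(I'\setminus J)$ is block diagonal. Adding the pairs $(t_j,j)$, $j\in J$, we find $\Delta_0(I)\Delta_0(I'\setminus J)\le C\Delta_0(I\cup I')$. By Lemma~\ref{lem:Kot}, $\Delta_0(I')\le C\Delta_0(I'\setminus J)$ and $\Delta_\pm(I\cup I')\le\Delta_\pm(I)\Delta_\pm(I')$. Both claims follow.

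(c) Let $I_1$ and $I_2$ be the largest blocks, possibly empty, in $H\cap(-\infty,a-m]$ and $H\cap[b+m+1,\infty)$. The submatrix of $A$ with rows $I_1\cup I\cup I_2$ and columns $I_1\cup(I+1)\cup I_2$ is block diagonal. Add the boundedly many pairs $(t_j,j)$ with $j\in H\setminus(I_1\cup[a,b+1]\cup I_2)$. We obtain
\[
\Delta_0(I_1)\Delta_+(I)\Delta_0(I_2)\le C\Delta(t\ominus t_{b+1};H\setminus\{a\}).
\]
On the other hand, $\Delta_0(H)\le C\Delta_0(I_1)\Delta_0(I)\Delta_0(I_2)$ by Lemma~\ref{lem:Kot}. This proves the first inequality, and the second is symmetric.
\end{proof}

On a long block, at least one of the two quotients is always small.

\begin{lemma}\label{lem:dom}
For every block $I$ we have $R_+(I)R_-(I)\le C/|I|$.
\end{lemma}

\begin{proof}
Put $Q=R_+R_-$ and $D(i,j)=\Delta(t_{[i,j]};[i,j])$. Fix the first index $a$ of a cluster, and let $u(b)=D(a+1,b)/D(a,b)$ for $b\ge a$. By Proposition~\ref{prop:key}, $0\le u(b)\le C$ and $D(a,b-1)\le CD(a,b)$.

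Suppose that $t_b>t_a$. Then the Desnanot--Jacobi identity survives the limit \eqref{eq:limit}, because its three terms have the same normalizing product. It reads
\[
D(a+1,b)D(a,b-1)-D(a,b)D(a+1,b-1)=E_+E_-,
\]
where $E_+=\Delta(t_{[a,b-1]};[a+1,b])$ and $E_-=\Delta(t_{[a+1,b]};[a,b-1])$. Hence
\[
u(b)-u(b-1)=\frac{E_+E_-}{D(a,b)D(a,b-1)}\ge0 .
\]
Now let $[a,b]$ be a block with last cluster $G=[g,b]$. Apply Lemma~\ref{lem:Kot} to the determinant $\Delta_+([a,b])$, with the row sets $[a,b-1]$ and $G$. This gives
\[
\Delta_+([a,b])\,D(g+1,b)\le E_+\,\Delta_+(G).
\]
Since $D(g+1,b)\ge C^{-1}$ by Proposition~\ref{prop:key}, we get $\Delta_+([a,b])\le CE_+$. The first cluster gives $\Delta_-([a,b])\le CE_-$ in the same way. Therefore $Q([a,b])\le C(u(b)-u(b-1))$.

On a single cluster $Q\le C$ by Lemma~\ref{lem:prod}(a). By telescoping, the sum of $Q$ over all blocks that start at $a$ is at most $C$. In particular, $Q\le C$ on all blocks. A block $I$ has at least $|I|/m$ initial blocks, so one of them, say $J$, satisfies $Q(J)\le C/|I|$. Finally, $Q(I)\le CQ(J)Q(I\setminus J)\le C/|I|$.
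\end{proof}

\begin{proposition}\label{prop:inv}
If $R_\pm(I)\to0$ as $|I|\to\infty$, uniformly over the blocks $I\subseteq H$, then $A$ is invertible on $\ell^p(H)$ for all $1\le p\le\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Exponential decay.} Choose $N$ so that $CR_\pm(I)\le\frac12$ for $|I|\ge N$, with $C$ from Lemma~\ref{lem:prod}(b). Cut an arbitrary block into blocks with lengths in $[N,N+m]$ and a rest of length less than $N$. Lemma~\ref{lem:prod} gives $R_\pm(I)\le Cq^{|I|}$ with some $q<1$.

\textbf{Step 2: Finite sections.} For a block $I$ let $A_I=(A_{jk})_{j,k\in I}$. We claim that
\begin{equation}\label{eq:green}
|(A_I^{-1})_{kj}|\le Cq^{|k-j|},\qquad j,k\in I,
\end{equation}
with $C$ independent of $I$. We treat $k\le j$; the other case is symmetric and uses $R_-$.

Let $G$ be the cluster of $j$. By Cramer's rule, $\pm\Delta_0(I)(A_I^{-1})_{kj}$ is the minor with rows $I\setminus\{j\}$ and columns $I\setminus\{k\}$. Its Laplace expansion along the rows $G\setminus\{j\}$ has boundedly many nonzero terms. Each is a bounded multiple of a determinant
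\[
\Delta\big(t_{I\setminus G};\,I\setminus(F\cup\{k\})\big),\qquad F\subseteq(j-m,j+m),\quad|F|=|G|-1 .
\]
Let $I_1,I_2,I_3$ be the largest blocks of $I$, possibly empty, in $(-\infty,k-m]$, $[k,j-m-1]$ and $[j+m,\infty)$. Pair the rows and columns of the last determinant in increasing order. Then the rows $I_1,I_2,I_3$ receive the columns $I_1,I_2+1,I_3$, and only boundedly many rows remain. By Lemma~\ref{lem:Kot} the determinant is at most $C\Delta_0(I_1)\Delta_+(I_2)\Delta_0(I_3)$. By Lemma~\ref{lem:prod}, $\Delta_0(I_1)\Delta_0(I_2)\Delta_0(I_3)\le C\Delta_0(I)$. Thus $|(A_I^{-1})_{kj}|\le CR_+(I_2)$. Since $|I_2|\ge j-k-3m$, \eqref{eq:green} follows.

\textbf{Step 3: The limit.} Let $I$ increase to $H$. A subsequence of the matrices $A_I^{-1}$ converges entrywise to a matrix that satisfies \eqref{eq:green} and is therefore bounded on every $\ell^p(H)$. Since $A$ is banded, the limit is a two-sided inverse of $A$.
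\end{proof}

\section{Weak limits}\label{sec:weak}

Since $X$ is separated, every sequence of integer translates $X-k_n$ has a subsequence that converges \emph{weakly} to a $\delta$-separated multiset $Y$. This means that each point of $Y$ is a limit of points of $X-k_n$ with the same multiplicity, and that $Y$ contains every accumulation point of a sequence $x_n\in X-k_n$. The next two lemmas are known in closely related forms, see \cite{GRS20,GS} and \cite{SZ}. We include the short proofs.

\begin{lemma}\label{lem:weak}
If $X$ is not a sampling set, then some nonzero $g\in V^\infty(\varphi)$ vanishes on a weak limit of integer translates of $X$.
\end{lemma}

\begin{proof}
There are $f_n=\sum c^n_k\varphi_k$ with $\|c^n\|_\infty=1$ and $\sup_{x\in X}|f_n|_x\to0$. Choose $k_n$ with $|c^n_{k_n}|\ge\frac12$. Along a subsequence, $c^n_{k+k_n}\to c_k$ for all $k$, and $X-k_n\to Y$ weakly. Then $f_n(\cdot+k_n)$ and its first $m-2$ derivatives converge locally uniformly. The limit $g=\sum c_k\varphi_k$ is nonzero and vanishes on $Y$.
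\end{proof}

\begin{lemma}\label{lem:zeros}
Let $g=\sum c_k\varphi_k$ vanish on $Y$, and let $a<b$ be integers with $n_Y([a,b])\ge b-a+m-1$. Then $g$ vanishes identically on some knot interval in $[a,b]$.
\end{lemma}

\begin{proof}
We may assume that $[a,b]$ is a minimal interval with this property. Choose points $z_{a-m+1}\le\dots\le z_{b-1}$ from the multiset $Y\cap[a,b]$. If $z_j\le j$, then $a\le j<b$ and $n_Y([a,j])\ge j-a+m$. For $j>a$ this contradicts minimality, and for $j=a$ it contradicts the bound on the multiplicities. Thus $z_j>j$, and symmetrically $z_j<j+m$. By Theorem~\ref{thm:SW}(ii), $c_{a-m+1}=\dots=c_{b-1}=0$.
\end{proof}

\begin{proposition}\label{prop:suff}
Condition \emph{(iv)} of Theorem~\ref{thm:main} implies that $X$ is a sampling set.
\end{proposition}

\begin{proof}
Suppose not, and take $g=\sum c_k\varphi_k$ and $Y=\lim(X-k_n)$ from Lemma~\ref{lem:weak}. Along a subsequence, $t_{j+k_n}-k_n\to t_j^*$ for all $j$, and $t^*$ is an admissible selection from $Y$. If $I$ is a saturated block of $t^*$, then by separation $I+k_n$ is a saturated block of $t$ for large $n$, and the quotients $R_\pm$ converge. So $t^*$ and $Y$ also satisfy (iv).

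Let $U$ be a maximal union of consecutive knot intervals on none of which $g$ vanishes identically. Denote its endpoints by $a<b$; they may be infinite. If $a$ is finite, then $g=0$ on $[a-1,a]$, and similarly at $b$. By local independence,
\[
g=\sum_{a\le k\le b-m}c_k\varphi_k\qquad\text{on }U .
\]
Let $H$ be the union of the clusters of $t^*$ that meet $[a,b-m]$. All $t_j^*$, $j\in H$, lie in the interior of $U$. Hence these coefficients, extended by zero, form a nonzero bounded null vector of the collocation matrix of $t^*_H$.

By Lemma~\ref{lem:zeros}, every interval $[a',b']\subseteq U$ with integer endpoints contains at most $b'-a'+m-2$ points of $Y$. The selection $t^*$ uses at least $b'-a'-m+1$ of them. So it skips at most $2m-3$ points of $Y$ in all of $U$. Consequently, every block $I\subseteq H$ is a union of at most $4m$ blocks, each of which is saturated or a single cluster. On such blocks $R_\pm$ is bounded, by (iv) and Lemma~\ref{lem:prod}(a). On the longest of them $R_\pm$ tends to zero as $|I|\to\infty$. By Lemma~\ref{lem:prod}(b), $R_\pm(I)\to0$ uniformly. The null vector now contradicts Proposition~\ref{prop:inv}.
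\end{proof}

\section{Necessary conditions via maximal determinants}\label{sec:max}

Let $X$ be a sampling set, $n\in\N$, and $H=[-n,n]\cap\Z$. The constants in the following construction may depend on $X$, but never on $n$. Put
\[
\M=\max\{\Delta(T;H):T\subseteq X,\ |T|=|H|\}.
\]
Then $\M>0$. Indeed, the data of the functions $\varphi_k$, $k\in H$, are linearly independent. A nonzero term in a nonzero maximal minor provides a sub-multiset of points $x_k\in(k,k+m)$, $k\in H$. These inclusions persist when the points are sorted, so Theorem~\ref{thm:SW}(ii) applies.

We first express the sampling inequality by determinants.

\begin{lemma}\label{lem:detect}
For every $\theta>0$ there are $L$ and $C_\theta$ such that, for all $T\subseteq X$ with $|T|=|H|-1$ and all $k\in H$,
\[
\Delta(T;H\setminus\{k\})\le\theta\max_{l\in H}\Delta(T;H\setminus\{l\})+C_\theta\max_{T\oplus x\subseteq X,\ |x-k|\le L}\Delta(T\oplus x;H).
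\]
A maximum over the empty set is $0$.
\end{lemma}

\begin{proof}
The spline $f=\sum_{l\in H}c_l\varphi_l$ with $c_l=(-1)^l\Delta(T;H\setminus\{l\})$ vanishes on $T$, since its data there are determinants with two equal rows. So $|f|_x=0$ unless $T\oplus x\subseteq X$. For such $x$ we estimate $c_l$ by Proposition~\ref{prop:key} if $x\in[l+\eps,l+m-\eps]$. For the other $l$ the values $\varphi_l^{(s)}(x)$, $s\le m-2$, are small or zero. Hence
\[
|f|_x\le C_\eps\Delta(T\oplus x;H)+\omega(\eps)\|c\|_\infty,\qquad\text{where }\omega(\eps)\to0\text{ as }\eps\to0 .
\]
Insert this into \eqref{eq:loc}, applied with $\theta/2$, and choose $\eps$ small.
\end{proof}

We call a block \emph{interior} if it contains neither $n$ nor $-n$.

\begin{lemma}\label{lem:near}
Let $\gamma>0$, and let $t=(t_j)_{j\in H}$ be a selection from $X$ with $\Delta(t;H)\ge\gamma\M$. Then $t$ is admissible with a margin $\eps_\gamma$, and $R_\pm(I)\le C_\gamma$ for all interior blocks $I$.
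\end{lemma}

\begin{proof}
Lemma~\ref{lem:detect} with $\theta=\frac12$ gives
\begin{equation}\label{eq:cof}
\Delta(t\ominus t_j;H\setminus\{k\})\le C\M\le C\gamma^{-1}\Delta(t;H),\qquad j,k\in H .
\end{equation}
By Theorem~\ref{thm:SW}(ii), $j<t_j<j+m$. Let $G$ be a cluster with value $x$ and size $r$, and let $j\in G$. Lemma~\ref{lem:Kot} for the sets $H\setminus\{j\}$ and $G$, together with \eqref{eq:cof}, yields
\[
\Delta(x^{r-1};G\setminus\{j\})\le C\gamma^{-1}\Delta(x^r;G).
\]
Take $j=\max G$. Both sides are continuous functions of $x-j$, and these functions depend only on $r$. At $x=j$ the left side is positive and the right side is zero, by Theorem~\ref{thm:SW}(ii). Therefore $x\ge\max G+\eps_\gamma$. The choice $j=\min G$ gives $x\le\min G+m-\eps_\gamma$ in the same way. Thus $t$ is admissible. The bound on $R_\pm$ follows from \eqref{eq:cof} and Lemma~\ref{lem:prod}(c).
\end{proof}

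A maximizer thus has bounded quotients, whereas we need quotients that decay. Where they fail to decay, we exchange one point. This shifts the indices of a long run of points by one, and Lemma~\ref{lem:dom} then makes both quotients small.

\begin{proposition}\label{prop:nec}
Every sampling set satisfies condition \emph{(iii)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $t$ be a selection with $\Delta(t;H)=\M$. By Lemma~\ref{lem:near} it has margin $\eps_1$. Let $C_0\ge1$ bound both its quotients $R_\pm$ on interior blocks and the constant of Lemma~\ref{lem:prod}(b) for the margin $\eps_1$. Put $\kappa=1/(2C_0)$.

\textbf{Step 1: Correction of one block.} We claim that there are $N$ and $\eps'>0$ with the following property. For every interior block $I$ with $|I|\ge N$ there is a selection $t'$ with margin $\eps'$ that agrees with $t$ outside $I$ and at the first and last $2m$ indices of $I$, and whose quotients satisfy $R'_\pm(I)\le\kappa$. In this step the constants do not depend on $N$ or $I$.

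If $R_\pm(I)\le\kappa$, take $t'=t$. Otherwise assume $R_+(I)>\kappa$; the case $R_-(I)>\kappa$ is symmetric. By Lemma~\ref{lem:prod}(b),
\begin{equation}\label{eq:neutral}
\kappa C_0^{-4}\le R_+(J)\le C_0\qquad\text{for all blocks }J\subseteq I .
\end{equation}
Choose a block $[a,b]$ whose endpoints lie within distance $m$ of the two points that trisect $I$. Put $T=t\ominus t_{b+1}$. By \eqref{eq:neutral}, Lemma~\ref{lem:prod}(c) and \eqref{eq:cof},
\[
\Delta(T;H\setminus\{a\})\ge C^{-1}\M,\qquad\max_{l\in H}\Delta(T;H\setminus\{l\})\le C\M .
\]
Apply Lemma~\ref{lem:detect} with $k=a$ and $\theta=1/(2C^2)$. It gives constants $L,\gamma>0$ and a point $x$ with $|x-a|\le L$ such that
\[
t'=T\oplus x\subseteq X\qquad\text{and}\qquad\Delta(t';H)\ge\gamma\M .
\]
By Lemma~\ref{lem:near}, $t'$ has margin $\eps'=\min\{\eps_1,\eps_\gamma\}$, and $R'_\pm\le C$ on its interior blocks. For large $N$,
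\[
t'_j=t_j\quad\text{if }j\le a-L-m\text{ or }j>b+1,\qquad\quad t'_{j+1}=t_j\quad\text{if }a+L\le j\le b .
\]
In particular, $t'$ agrees with $t$ where required, and $I$ is a block of $t'$.

For large $N$ we can choose blocks $J_0,J_1\subseteq I$ of $t$, both of length at least $N/4$, with $\max J_0<a-L-m$ and $J_1\subseteq(a+L,b)$. Then $J_0$ and $J_1+1$ are blocks of $t'$. By \eqref{eq:neutral},
\[
R'_+(J_0)=R_+(J_0)\ge\kappa C_0^{-4},\qquad R'_-(J_1+1)=\frac{\Delta(t_{J_1};J_1)}{\Delta(t_{J_1};J_1+1)}=\frac1{R_+(J_1)}\ge C_0^{-1}.
\]
Lemma~\ref{lem:dom}, applied to $t'$, now shows that
\[
R'_-(J_0)\le C/N\qquad\text{and}\qquad R'_+(J_1+1)\le C/N .
\]
Since $R'_\pm$ is bounded on all blocks of $t'$ in $I$, Lemma~\ref{lem:prod}(b) gives $R'_\pm(I)\le C/N$. This is at most $\kappa$ for large $N$, and the claim is proved.

\textbf{Step 2: Gluing.} Fix $N$. Cut $H$ into two end blocks of length at most $2N+2m$ and interior blocks with lengths in $[N,N+m]$. On each of these interior blocks $I$, replace $t_I$ by the sequence $t'_I$ of Step~1. The new points lie in the disjoint intervals $[t_{\min I},t_{\max I}]$. So the result is a selection $t^{(n)}$ from $X$ with margin $\eps'$.

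Near the cuts nothing has changed. Therefore Lemma~\ref{lem:prod}(b) holds there with the constant $C_0$, and $R^{(n)}_\pm\le(C_0\kappa)^\nu=2^{-\nu}$ on a union of $\nu$ consecutive corrected blocks. Every block $I$ of $t^{(n)}$ consists of such a union and at most two blocks of bounded length. By Lemma~\ref{lem:prod},
\begin{equation}\label{eq:final}
R^{(n)}_\pm(I)\le C\,2^{-|I|/(N+m)} .
\end{equation}

\textbf{Step 3: The limit.} For fixed $j$, the points $t_j^{(n)}$ lie in the finite set $X\cap[j,j+m]$. Along a diagonal subsequence they are eventually constant for each $j$. The limit is a selection $(t_j)_{j\in\Z}$ with margin $\eps'$ that satisfies \eqref{eq:final}.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:nec}, \ref{prop:inv} and~\ref{prop:suff} give (i)$\Rightarrow$(iii), (iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(i). The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are trivial.

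If the selection in (iii) exhausts $X$, then $X$ is a complete interpolating set by Proposition~\ref{prop:inv}. Conversely, let $X$ be a complete interpolating set, and let $t$ be as in (iii). If $t$ skipped a datum, some $f\in V^p(\varphi)$ would have the value $1$ for this datum and vanish on $t$. This contradicts Proposition~\ref{prop:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
A sampling set has an admissible selection, and $t_a,\dots,t_{b-m}$ lie in $[a+\eps,b-\eps]$. This is \eqref{eq:H}.

Conversely, assume \eqref{eq:H}. A finite union of intervals $[j+\eps,j+m-\eps]$ has components of the form $[a+\eps,b-\eps]$, and such a component contains at most $b-a-m+1$ of these intervals. So \eqref{eq:H} is the hypothesis of Hall's marriage theorem. We obtain a sub-multiset of points $x_j\in[j+\eps,j+m-\eps]$, $|j|\le n$. Sorting them and passing to a diagonal limit gives an admissible selection $(t_j)_{j\in\Z}$.

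A saturated block $I$ corresponds to an interval of length at least $|I|-m-1$ that contains only $|I|$ points of $X$. If $D^-(X)>1$, then $|I|$ is bounded, and (iv) holds trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have $\mg_n(X)\le\ell$ if and only if every closed interval of length $\ell$ contains at least $n$ points of $X$. Hence the second condition in \eqref{eq:gap} is equivalent to $D^-(X)>1$, and it then holds for all large $n$.

If \eqref{eq:gap} holds, there is thus an $\eps\in(0,\frac12]$ with
\begin{equation}\label{eq:gapeps}
\mg_n(X)\le n+m-1-2\eps\qquad\text{for all }n\in\N .
\end{equation}
This says exactly that all translates of $X$ satisfy \eqref{eq:H} with this $\eps$, and Theorem~\ref{thm:density} applies.

Conversely, let all translates be sampling sets. If $X+y$ satisfies \eqref{eq:H} with $\eps$, then $X+y'$ does so with $\eps/2$ for $|y-y'|\le\eps/2$. By compactness of $\R/\Z$, one $\eps$ works for all $y$, and \eqref{eq:gapeps} follows.

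To show $D^-(X)>1$ we use a dilation, an idea from \cite{FK,GOR}. The sampling operator of $X+y$ on $V^\infty(\varphi)$ is norm continuous in $y$, so its lower bound is uniform in $y$. Thus \eqref{eq:loc} holds for all translates with $\theta=\frac14$ and the same $C$ and $L$. Let $\eta>0$. Given $k$, use the translate by $y=\eta k/(1+\eta)$. If $|x+y-k|\le L$, then $|(1+\eta)x-(x+y)|\le\eta L$. For small $\eta$, the uniform continuity of the functions $\varphi^{(s)}$ gives
\[
|c_k|\le C\sup_{x\in X,\ s\le\mu(x)}|f^{(s)}((1+\eta)x)|+\tfrac12\|c\|_\infty\qquad\text{for all }k\in\Z.
\]
So $(1+\eta)X$ is a sampling set, and \eqref{eq:H} yields $D^-(X)\ge1+\eta$.
\end{proof}

\section{Discussion of the conditions}\label{sec:disc}

\textbf{Comparison.} Both sampling theorems of \cite{GS} concern sets with $D^-(X)>1$, where Theorem~\ref{thm:density} is an equivalence. To recover Theorem~\ref{thm:GS} directly, assume only that $\mu\le m-1$ and that
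\[
x_{j+1}-x_j\le\gamma\,(1+\mu(x_j))\qquad\text{for some }\gamma<1\text{ and all }j.
\]
Summing over the gaps that cover a closed interval $U$ gives $|U|<\gamma(m+n_X(U))$. Hence $D^-(X)\ge1/\gamma$. For $\eps=(1-\gamma)/2$ and $U=[a+\eps,b-\eps]$ it also gives $n_X(U)>b-a-m$, which is \eqref{eq:H}. By Theorem~\ref{thm:density} and the appendix, $X$ is a sampling set. So in Theorem~\ref{thm:GS} a one-sided gap condition suffices, and the hypothesis on the distance from $\Z$ can be dropped.

Since $\mg_{n+N}\le\mg_n+\mg_N$, condition \eqref{eq:gap} involves only finitely many gaps. Once $\mg_N(X)<N$, it remains to check $n<N$.

\begin{example}
Let $m\ge3$ and $X=\alpha\Z$, with $\mu$ alternating between $1$ and $0$, as in \cite[Example~7.1]{GS}. Theorem~\ref{thm:GS} applies for $\alpha<1$. Here $\mg_1=\alpha$ and $\mg_2=\mg_3=2\alpha$. By Theorem~\ref{thm:gap}, $X$ is a sampling set for all $\alpha<3/2$, which is the critical value.
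\end{example}

\textbf{The critical density.} At density one the exact positions of the points matter.

\begin{example}
Let $m=2$. The matrix of $\Delta_\pm(I)$ is triangular. If its diagonal has no zero, then the matrix of $\Delta_0(I)$ is triangular as well. Therefore
\[
R_\pm(I)=\prod_{j\in I}\frac{\varphi(t_j-j\mp1)}{\varphi(t_j-j)} .
\]
For the hat function, a separated set is thus a sampling set if and only if it contains a strictly increasing sequence $(j+\xi_j)_{j\in\Z}$ with $\sup_j|\xi_j|<1$ such that, for both signs,
\[
\lim_{N\to\infty}\ \sup_{k\in\Z}\ \prod_{j=k+1}^{k+N}\frac{\max\{\pm\xi_j,0\}}{1-|\xi_j|}=0 .
\]
\end{example}

After taking logarithms, this is a condition on long averages of a function of $\xi_j$, as for the Gaussian \cite{BBG}. For $m=3$ no such condition exists, even if the averaged functions may depend on any fixed number of consecutive $\xi_j$.

\begin{proposition}\label{prop:noavg}
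Let $\varphi$ be the quadratic B-spline and $n\ge2$. There are periodic sequences $\xi,\xi'$ with values in $\{0,\pm\frac13\}$ in which every string of length $n$ has the same frequency, such that $\{k+\xi'_k:k\in\Z\}$ is a sampling set and $\{k+\xi_k:k\in\Z\}$ is not.
\end{proposition}

\begin{proof}
Let $w(i)$ be the string of $i$ entries $\frac13$, followed by one entry $0$ and by $n$ entries $-\frac13$. Let $\xi$ have the period $w(n)w(n)$ and $\xi'$ the period $w(n+1)w(n-1)$. Both periods have length $4n+2$. All runs of $\frac13$ have length at least $n-1$, so every string of length $n$ other than $(\frac13,\dots,\frac13)$ occurs equally often per period in $\xi$ and $\xi'$. Then so does this string.

For $f=\sum(-1)^ke_k\varphi_k$, the equations $f(k)=0$, $f(k+\frac13)=0$ and $f(k-\frac13)=0$ read
\[
e_{k-1}=e_{k-2},\qquad4e_{k-2}-13e_{k-1}+e_k=0,\qquad e_{k-3}-13e_{k-2}+4e_{k-1}=0 .
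\]
Let $\rho_0=1$ and $\rho_{s+1}=4/(13-\rho_s)$. This sequence is positive and strictly decreasing. We solve the equations of a string $w(i)$ outward from its entry $0$. They are equivalent to $e_{k-1}=\rho_se_{k-2}$ if $k$ lies $s\ge0$ places before this entry, and to $e_{k-1}=\rho_s^{-1}e_{k-2}$ if $k$ lies $s$ places after it.

So for both sets the solutions form a one-dimensional space. Over one period a solution is multiplied by $1$ in the case of $\xi$, and by $\rho_{n+1}/\rho_n\ne1$ in the case of $\xi'$. Hence a nonzero bounded spline vanishes on $\{k+\xi_k\}$, but none vanishes on $\{k+\xi_k'\}$. The weak limits of integer translates of the latter set are again integer translates of it, so Lemma~\ref{lem:weak} shows that it is a sampling set.
\end{proof}

\section{Implications for Gabor systems}\label{sec:gabor}

For a separated set $X$ without multiplicities, consider the Gabor system
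\[
\G(\varphi,X\times\Z)=\{e^{2\pi il\,\cdot}\varphi(\cdot-x):x\in X,\ l\in\Z\}.
\]
Sufficient conditions for the frame property were given in \cite{KS} for lattices and in \cite[Sec.~8]{GS} for general $X$. We obtain a characterization.

\begin{corollary}
Let $\varphi$ be a PEB-spline of order $m\ge2$ and let $X$ be separated. Then $\G(\varphi,X\times\Z)$ is a frame for $L^2(\R)$ if and only if
\[
D^-(X)>1\qquad\text{and}\qquad\mg_n(X)<n+m-1\quad\text{for all }n\in\N .
\]
\end{corollary}

\begin{proof}
The system is a frame if and only if the sets $-X+y$ are sampling sets for $V^2(\varphi)$, with uniform constants, for almost all $y\in\R$; see \cite[Secs.~2 and~3]{GRS18}. The sampling operators are norm continuous in $y$, so this means that all translates of $-X$ are sampling sets. Since $\mg_n(-X)=\mg_n(X)$, Theorem~\ref{thm:gap} gives the claim.
\end{proof}

\section{Appendix}

\textbf{Derivatives of order $m-1$.} Let $X$ be separated with $\mu\le m-1$, where $f^{(m-1)}$ is taken from the right at the knots. Replace each point $x\in[k,k+1)$ with $\mu(x)=m-1$ by $m$ new simple points in $[k+\frac14,k+\frac34]$. Each knot interval contains boundedly many points of $X$, so this can be done in such a way that the resulting multiset $X^*$ is separated.

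Both $\max_{s\le m-1}|f^{(s)}(x)|$ and the maximum of $|f|$ over the $m$ new points are norms on $\U$. By compactness and shift invariance, both are uniformly equivalent to $\max_{k-m<l\le k}|c_l|$. Hence $X$ is a sampling set if and only if $X^*$ is, and Theorem~\ref{thm:main} applies to $X^*$. Moreover, $D^-(X^*)=D^-(X)$. Therefore Theorem~\ref{thm:density} holds for $X$ itself, provided that a point with $\mu(x)=m-1$ is counted in \eqref{eq:H} whenever it lies in $[a,b)$.

\medskip
\textbf{Finite unions of separated sets.} Let $X$ be such a union. By the same replacement, with each group of $m$ new points uniformly separated, we may assume $\mu\le m-2$. Then $X$ is a sampling set if and only if it contains a separated sampling set. Indeed, choose a maximal $\delta$-separated subset $X'$, taking points of higher multiplicity first. Every $x\in X$ lies within $\delta$ of some $x'\in X'$ with $\mu(x')\ge\mu(x)$. For $\delta\le1$ each $x'$ serves boundedly many $x$, and
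\[
|f|_x\le|f|_{x'}+\omega(\delta)\sum_{|l-x|\le m+1}|c_l|,\qquad\text{where }\omega(\delta)\to0\text{ as }\delta\to0 .
\]
For small $\delta$ the last term is absorbed in the lower sampling inequality, so $X'$ is a sampling set whenever $X$ is. The converse is clear.

\end{document}
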